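\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\0}{{\bf 0}}
\newcommand{\1}{{\bf 1}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem*}{Theorem}
\newtheorem{assumption*}{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate,1]{label={\upshape\arabic*.}}
\setlist[enumerate,2]{label={\textup{(}\alph*\textup{)}}}

\title{Special bases and Miyamoto groups of code algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
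Castillo-Ramirez and McInroy found the Miyamoto groups of the graded code algebras generated by small idempotents, and studied how to recover the code and the special basis from the axes. We give short proofs of their main results, with no fusion law calculations. We also correct the recovery theorem. The special basis is always determined up to an automorphism, and it is determined outright except in one family of algebras coming from Reed--Muller codes, where there are exactly three. \\

\textbf{MSC classes:} 20B25, 17A99, 17D99, 94B05.
\end{abstract}

\section{Introduction}

Castillo-Ramirez, McInroy and Rehren \cite{CMR} attached to each binary linear code $C$ of length $n$ a family of commutative nonassociative algebras, modelled on code vertex operator algebras. Such a \emph{code algebra} $A$ comes with a \emph{special basis}, made up of orthogonal idempotents $t_1, \dots, t_n$ and a vector $e^\beta$ for each non-constant codeword $\beta$.

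Code algebras provide examples of axial algebras \cite{HRS} and axial decomposition algebras \cite{decomp}. These are generated by idempotents, called \emph{axes}, each of which splits the algebra into \emph{parts} obeying a fusion law. A grading of the fusion law yields automorphisms, and these generate the \emph{Miyamoto group}. For us, the axes are the \emph{small idempotents}
\[
X = \{ e_{\alpha,\pm} = \lambda t_\alpha \pm \mu_\alpha e^\alpha : \alpha \in S \},
\]
where $S$ is a spanning set of codewords of a common weight $w$ and $t_\alpha$ is the sum of the $t_i$ over the support of $\alpha$. Their parts, fusion law and $\Z_2$-gradings were found in \cite{CM19}, under the Axis Hypothesis recalled in Section \ref{sec:codealgebras}.

In this paper, we reprove the three main theorems of the sequel \cite{CM20}. The first recovers the special basis from the axes. As in \cite[Proposition 3.3]{CM20}, this is understood up to renumbering the coordinates and rescaling the $e^\beta$. We write $R_k$ for the code algebra of the first order Reed--Muller code of length $n = 2^k$, $k \geq 1$, with structure parameters $(a,b,c) = (\frac{2}{n}, \frac{1}{2}, 1)$.

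\begin{theorem*}\label{thm:recover}
Let $C = \la S \ra$ be a projective code and $A$ a code algebra for $C$ satisfying the Axis Hypothesis.
\begin{enumerate}
\item The pair $(A,X)$ and the parts of any one axis determine the special basis.
\item The pair $(A,X)$ alone determines the special basis up to an automorphism of $A$ preserving $X$. In particular, it determines $C$ up to permutation equivalence.
\item The pair $(A,X)$ has only one special basis, unless $S$ is closed under complements and, after rescaling, $A = R_k$. In that case it has exactly three.
\end{enumerate}
\end{theorem*}

The exceptions in the third part are missing from \cite[Theorem 1]{CM20}, so that statement, read as a claim about $(A,X)$ alone, holds only up to an automorphism (see Remark \ref{rem:error}).

The $\Z_2$-graded algebras fall into the following cases, whose gradings are given in Theorem \ref{gradings}.
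\begin{enumerate}
\item $w = 1$, and either \textup{(a)} $C = \F_2^2$ and $a = -1$, or \textup{(b)} $C = \F_2^3$.
\item $w = 2$ and $C = C_1 \oplus \dots \oplus C_r$, where each $C_i$ is the even weight code of length $m \geq 3$.
\item $w > 2$.
\end{enumerate}
In case (2), we put $d = m-1$ for odd $m$ and $d = m-2$ for even $m$.

\begin{theorem*}[{\cite[Theorem 2]{CM20}}]\label{thm:Z2}
Let $(A,X)$ be as in Theorem $\ref{thm:recover}$ and suppose that it is a $\Z_2$-graded axial decomposition algebra. Its Miyamoto group is $S_3 \times S_3$ in case \textup{(1a)}, $2^2$ in case \textup{(1b)} and $2^{rd}$ in case \textup{(2)}. In case \textup{(3)}, it is an elementary abelian $2$-group of order at most $2^{|S|}$.
\end{theorem*}

For suitable structure parameters, the grading in case (2) can be refined.

\begin{theorem*}[{\cite[Theorem 3]{CM20}}]\label{thm:Z2Z2}
In case \textup{(2)}, if $(A,X)$ has the $\Z_2 \times \Z_2$-grading, then the associated Miyamoto group is $(2^d : S_m)^r$.
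\end{theorem*}

The only earlier proofs we know of are those in \cite{CM20}, and we keep some of their ideas. From there come the reduction of Theorem \ref{thm:recover} to finding the pairs $\{e_{\alpha,+}, e_{\alpha,-}\}$, the test in Lemma \ref{linked}, and the action of the Miyamoto automorphisms on the basis. The longest step in \cite{CM20} finds the pairs by analysing coincidences between eigenvalues, using fusion rules computed in \cite{CM19}. We instead observe that one pair determines all the others, and compare two special bases by counting dimensions. For Theorems \ref{thm:Z2} and \ref{thm:Z2Z2}, we read off the group as the image of a known group acting by signed permutations, except in case (1a), where it permutes six idempotents. This removes the matrix calculations, the well-definedness check and the central product argument of \cite{CM20}. We use no result proved in \cite{CM20}. From \cite{CM19} we need only the description of the parts and gradings to which the theorems refer.

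Section \ref{sec:background} fixes the definitions. We prove Theorem \ref{thm:recover} in Section \ref{sec:params}, and Theorems \ref{thm:Z2} and \ref{thm:Z2Z2} in Section \ref{sec:auts}. These two sections are independent of each other.

\section{Background}\label{sec:background}

Throughout, $\F$ is a field of characteristic other than $2$ and algebras are commutative, but need not be associative.

\subsection{Axial algebras}

A \emph{fusion law} is a set $\mathcal{F}$ with a symmetric map $\star \colon \mathcal{F} \times \mathcal{F} \to 2^{\mathcal{F}}$. An \emph{axis} of an algebra $A$ is an idempotent $x$ together with a decomposition $A = \bigoplus_{f \in \mathcal{F}} A_f$ into \emph{parts}, such that $A_f A_g \subseteq \bigoplus_{h \in f \star g} A_h$ and $x$ multiplies each $A_f$ by a scalar $\varphi(f)$. Different parts may have the same scalar. We call $(A,X)$ an \emph{axial decomposition algebra} if $X$ is a generating set of axes with the same $\mathcal{F}$ and $\varphi$.

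A \emph{grading} of $\mathcal{F}$ by a finite abelian group $\Gamma$ is a map $\deg \colon \mathcal{F} \to \Gamma$ with $\deg h = \deg f \deg g$ whenever $h \in f \star g$. Given an axis and a character $\chi \colon \Gamma \to \F^\times$, multiplying each $A_f$ by $\chi(\deg f)$ is an automorphism of $A$. As $\chi$ varies, these form the \emph{axial subgroup} of the axis. The \emph{Miyamoto group} $G$ is generated by the axial subgroups of all $x \in X$. For $\Gamma = \Z_2$, the axial subgroup of $x$ is generated by the \emph{Miyamoto involution} $\tau_x$, which negates the sum $A_-$ of the odd parts and fixes the other parts.

\subsection{Codes}

Let $C \subseteq \F_2^n$ be a linear code, with dual $C^\perp$ under the dot product $(\cdot,\cdot)$. We write $\0$ and $\1$ for the constant words, $C^* = C \setminus \{\0,\1\}$, $\alpha^c = \alpha + \1$ and $\alpha \cap \beta = \supp(\alpha) \cap \supp(\beta)$. Any mention of $\alpha^c$ as a codeword is to be ignored when $\1 \notin C$. The restriction of words to $\supp(\alpha)$ is denoted by $\proj_\alpha$. The code is \emph{projective} if a matrix whose rows span $C$ has distinct non-zero columns.

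The \emph{first order Reed--Muller code} of length $n = 2^k$ consists of the affine functions on $\F_2^k$. Its non-constant words have weight $n/2$, and two of them which are neither equal nor complementary meet in $n/4$ positions. If a projective code has a basis $\1, \alpha_1, \dots, \alpha_k$, then counting columns gives $n \leq 2^k$. When equality holds, every column occurs, so the code is the Reed--Muller code and $\la \alpha_1, \dots, \alpha_k \ra$ is its subcode of linear functions.

\subsection{Code algebras}\label{sec:codealgebras}

For $v \in \F_2^n$, we put $t_v = \sum_{i \in \supp(v)} t_i$. The following covers all the code algebras considered in \cite{CM20} under the Axis Hypothesis.

\begin{definition}\label{def:code}
A \emph{code algebra} for $C$ has a basis $\{t_1, \dots, t_n\} \cup \{e^\beta : \beta \in C^*\}$ with
\begin{gather*}
t_i t_j = \delta_{i,j} t_i, \qquad t_v e^\beta = a\,|v \cap \beta|\, e^\beta, \qquad (e^\beta)^2 = c_\beta t_\beta, \qquad e^\beta e^{\beta^c} = 0, \\
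e^\beta e^\gamma = b_{\beta,\gamma}\, e^{\beta+\gamma} \quad \text{for } \gamma \neq \beta, \beta^c,
\end{gather*}
where the \emph{structure parameters} $a$, $b_{\beta,\gamma}$ and $c_\beta$ are non-zero elements of $\F$.
\end{definition}

The \emph{torus} $T = \la t_1, \dots, t_n \ra$ is an associative subalgebra with identity $t_\1$. Multiplication by any element of $T$ is diagonal in the basis above.

\begin{assumption*}[Basic Hypothesis]
The code $C$ is projective and is spanned by a set $S \subseteq C^*$ of words of weight $w$, where $w \neq 0$ in $\F$. Setting $\lambda = \frac{1}{2aw}$, for each $\alpha \in S$ there is a non-zero $\mu_\alpha \in \F$ with $\mu_\alpha^2 c_\alpha = \lambda - \lambda^2$.
\end{assumption*}

The elements $e_{\alpha,\pm} = \lambda t_\alpha \pm \mu_\alpha e^\alpha$, for $\alpha \in S$, are then idempotents, and $X$ denotes the set of all of them. Changing the sign of $\mu_\alpha$ interchanges $e_{\alpha,+}$ and $e_{\alpha,-}$. Rescaling the $e^\beta$ affects neither $X$ nor the Basic Hypothesis.

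Fix $\alpha \in S$. The \emph{weight partition} of $\beta \in C^* \setminus \{\alpha, \alpha^c\}$ is the unordered pair $p(\beta) = (|\alpha \cap \beta|, w - |\alpha \cap \beta|)$. Note that $p(\beta) = p(\alpha+\beta)$.

\begin{assumption*}[Axis Hypothesis]
The Basic Hypothesis holds and $\lambda \neq \frac{3}{2}$. The same weight partitions occur for all $\alpha \in S$, and $b_{\alpha,\beta}$ and $b_{\alpha^c,\beta}$ depend only on $p(\beta)$. Each polynomial $\theta^2 + 2\xi_\beta \theta - 1$, where $\xi_\beta = \frac{w - 2|\alpha \cap \beta|}{4w\mu_\alpha b_{\alpha,\beta}}$, has two distinct roots $\theta_\beta^\pm \in \F$.
\end{assumption*}

Under this hypothesis $e_{\alpha,+}$ is an axis \cite[Proposition 3.5, Theorem 4.1]{CM19}, with parts
\begin{gather*}
A_1 = \la e_{\alpha,+} \ra, \qquad A_{\lambda - \frac12} = \la 2\mu_\alpha c_\alpha t_\alpha - e^\alpha \ra, \qquad A_0 = \la e^{\alpha^c}, t_i : i \notin \supp(\alpha) \ra, \\
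A_\lambda = \la t_i - t_j : i,j \in \supp(\alpha) \ra, \qquad A_{p^\pm} = \la \theta^\pm_\beta e^\beta + e^{\alpha+\beta} : p(\beta) = p \ra,
\end{gather*}
where we take one $\beta$ from each set $\{\beta, \alpha+\beta\}$. Replacing $\mu_\alpha$ by $-\mu_\alpha$ gives the parts of $e_{\alpha,-}$. For either axis,
\begin{equation}\label{parts}
A_1 \oplus A_{\lambda-\frac12} = \la t_\alpha, e^\alpha \ra, \qquad A_{p^+} \oplus A_{p^-} = \la e^\beta : p(\beta) = p \ra,
\end{equation}
and the parts $A_1$, $A_{\lambda - \frac12}$, $A_0$, $A_\lambda$ together span $T \oplus \la e^\alpha, e^{\alpha^c} \ra$.

\begin{theorem}[{\cite[Section 5 and Theorem 6.1]{CM19}}]\label{gradings}
Assume the Axis Hypothesis and that $(A,X)$ is an axial decomposition algebra. The $\Z_2$-graded cases, and the odd subspace of $e_{\alpha,\pm}$ in each, are as follows.
\begin{enumerate}
\item \begin{enumerate}
\item $w = 1$, $C = \F_2^2$, $a = -1$, and $A_- = A_{\lambda - \frac12}$.
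\item $w = 1$, $C = \F_2^3$, and $A_- = A_{p^+} \oplus A_{p^-}$ for the only partition $p = (0,1)$.
\end{enumerate}
\item $w = 2$, $C$ is a direct sum of $r$ even weight codes of length $m \geq 3$, and $A_- = A_{p^+} \oplus A_{p^-}$ for $p = (1,1)$.
\item $w > 2$ and $D = \proj_\alpha(C)$ has a subcode $D_+$ of codimension one which contains the all ones word and is such that membership of $D_+$ depends only on weight. Here $A_-$ is the sum of the $A_{p^\pm}$ with $p = (j, w-j)$, where $j$ is the weight of a word in $D \setminus D_+$.
\end{enumerate}
\end{theorem}

In case (2), the \emph{$\Z_2 \times \Z_2$-grading} gives the three non-trivial degrees to $A_\lambda$, $A_{p^+}$ and $A_{p^-}$, where $p = (1,1)$, and the trivial degree to all other parts. Conditions under which this is a grading are given in \cite[Proposition 5.10]{CM19}.

\section{Special bases}\label{sec:params}

By a \emph{special basis} of $(A,X)$ we mean any basis which presents $A$ as a code algebra satisfying the Basic Hypothesis, for some code and spanning set, with $X$ as its set of small idempotents. We identify special bases which differ by renumbering the coordinates and rescaling the $e^\beta$. Thus the second and third parts of Theorem \ref{thm:recover} will be proved under the Basic Hypothesis alone.

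A special basis divides $X$ into the \emph{pairs} $\{e_{\alpha,+}, e_{\alpha,-}\}$, and we call the two members of a pair \emph{partners}. Distinct $x, y \in X$ are \emph{linked} if $xy \in \la x, y \ra$. This second notion does not depend on a basis.

\begin{lemma}\label{linked}
The elements of $X$ linked to $e_{\alpha,+}$ are $e_{\alpha,-}$ and, if $\alpha^c \in S$, the two elements $e_{\alpha^c,\pm}$.
\end{lemma}
\begin{proof}
We have $e_{\alpha,+} e_{\alpha^c,\pm} = 0$ and
\begin{equation}\label{pairproduct}
e_{\alpha,+} e_{\alpha,-} = (\lambda^2 - \mu_\alpha^2 c_\alpha) t_\alpha = (\lambda - \tfrac12)(e_{\alpha,+} + e_{\alpha,-}).
\end{equation}
If $\beta \neq \alpha, \alpha^c$, then $e^{\alpha+\beta}$ occurs in $e_{\alpha,+} e_{\beta,\pm}$, but in neither factor.
\end{proof}

\begin{proposition}\label{onepair}
A special basis is determined by $(A,X)$ and any one of its pairs. Hence $(A,X)$ has at most three special bases.
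\end{proposition}
\begin{proof}
The sum of the given pair is a non-zero multiple of some $t_\alpha$. We claim that the partner of any $x = e_{\beta,+}$ is the only $y$ linked to $x$ for which $x - y$ is an eigenvector of $t_\alpha$. For $y = e_{\beta,-}$, the difference $2\mu_\beta e^\beta$ is an eigenvector. For $y = e_{\beta^c,\pm}$, every $t_i$ occurs in $x-y$, whereas $t_i$ occurs in $t_\alpha(x-y)$ exactly when $i \in \supp(\alpha)$. As $\alpha \neq \0, \1$, the claim follows.

So all the pairs are known. Their sums and differences give $t_\beta$ and $e^\beta$, up to scalars, for all $\beta \in S$. Since $C$ is projective,
\[
t_i = \prod_{\beta \in S,\ \beta_i = 1} t_\beta \prod_{\beta \in S,\ \beta_i = 0} (t_\1 - t_\beta)
\]
and the first product is non-empty. Expanding, we see that the $t_\beta$ generate $T$. The $t_i$ are the primitive idempotents of $T \cong \F^n$, and $\beta_i = 1$ if and only if $t_i e^\beta \neq 0$. This gives $S$ and so $C$.

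Finally, write $\gamma \in C^*$ as a sum $\beta_1 + \dots + \beta_l$ of linearly independent words of $S$. At most one subset of these has sum $\1$. Such a subset is proper, so we may assume that it omits $\beta_1$. Then every partial sum lies in $C^*$, and $(\cdots(e^{\beta_1} e^{\beta_2}) \cdots) e^{\beta_l}$ is a non-zero multiple of $e^\gamma$.

The last statement holds because, by Lemma \ref{linked}, a fixed element of $X$ has at most three possible partners.
\end{proof}

The proof is constructive: to find all the special bases, fix $x \in X$ and run it for each $y$ linked to $x$. The bound of three is attained.

\begin{lemma}\label{triality}
Let $A = R_k$ and suppose that $S$ is closed under complements. Then $(A,X)$ has three special bases, which are permuted transitively by automorphisms of $A$ preserving $X$.
\end{lemma}
\begin{proof}
Let $H$ be the subcode of linear functions. For $\0 \neq \gamma \in H$, put
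\[
f_\gamma = e^\gamma + e^{\gamma^c}, \qquad g_\gamma = e^\gamma - e^{\gamma^c}, \qquad h_\gamma = t_{\gamma^c} - t_\gamma = \sum_i (-1)^{\gamma_i} t_i.
\]
These elements and the identity $t_\1$ of $A$ form a basis. For $\beta \neq \gamma$ and any ordering $u,v,z$ of the letters $f,g,h$, Definition \ref{def:code} gives
\[
u_\gamma^2 = t_\1, \qquad u_\beta u_\gamma = u_{\beta+\gamma}, \qquad u_\beta v_\gamma = 0, \qquad u_\gamma v_\gamma = -z_\gamma.
\]
So permuting the three letters defines an action of $S_3$ by automorphisms. The idempotents $e_{\gamma,\pm}$ and $e_{\gamma^c,\pm}$ are the four elements $\frac14(t_\1 \pm f_\gamma \pm g_\gamma \pm h_\gamma)$ with an odd number of minus signs, so $S_3$ preserves $X$. The torus, spanned by $t_\1$ and the $h_\gamma$, has three distinct images under $S_3$. These belong to three special bases, and by Proposition \ref{onepair} there are no others.
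\end{proof}

\begin{proposition}\label{twobases}
If $(A,X)$ has two special bases, then $S$ is closed under complements and, after rescaling, $A = R_k$.
\end{proposition}
\begin{proof}
We use primes for the second basis. By Proposition \ref{onepair}, the two bases have no pair in common. So by Lemma \ref{linked}, for every $\alpha \in S$ we have $\alpha^c \in S$, and the primed partner of $e_{\alpha,+}$ is some $y \in \{e_{\alpha^c,\pm}\}$. Since $e_{\alpha,+} y = 0$, Equation \eqref{pairproduct} in the primed basis gives $\lambda' = \frac12$. By symmetry $\lambda = \frac12$, so $a = \frac1w = \frac2n$ and $4\mu_\alpha^2 c_\alpha = 1$. Adding to $e_{\alpha,+}$ the three elements linked to it gives $t_\1$ in one basis and $t'_\1$ in the other, so $t_\1$ is the identity of $T'$. Hence $T'$ contains
\[
f_\alpha := 2(e_{\alpha,+} + y) - t_\1 = 2\mu_\alpha e^\alpha \pm 2\mu_{\alpha^c} e^{\alpha^c},
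\]
and $f_\alpha^2 = t_\1$.

Choose a basis $\1, \alpha_1, \dots, \alpha_k$ of $C$ with $\alpha_j \in S$, and let $H = \la \alpha_1, \dots, \alpha_k \ra$. For $\gamma \in H$, let $f_\gamma$ be the product, in the associative algebra $T'$, of those $f_{\alpha_j}$ for which $\alpha_j$ occurs in $\gamma$. Then $f_\0 = t_\1$ and $f_\beta f_\gamma = f_{\beta+\gamma}$, so no $f_\gamma$ is zero. Now $A$ is graded by $C/\la \1 \ra$, with $T$ in degree zero and $e^\gamma$ in degree $\gamma + \la \1 \ra$. Hence $f_\gamma \in \la e^\gamma, e^{\gamma^c} \ra$ for $\gamma \neq \0$, and the $f_\gamma$ are linearly independent. Therefore
\[
n' = \dim T' \geq 2^k \geq n.
\]
By symmetry $n \geq n'$. So $n = 2^k$ and $C$ is the Reed--Muller code.

Since $f_\gamma^2 = t_\1$, we may rescale so that $f_\gamma = e^\gamma + e^{\gamma^c}$ and $c_\gamma = c_{\gamma^c} = 1$ for all $\0 \neq \gamma \in H$. Let $\beta, \gamma \in H$ be distinct and non-zero, and put $h = t_\gamma - t_{\gamma^c}$. Then $f_\beta h = 0$ and $f_\gamma h = e^\gamma - e^{\gamma^c}$. Multiplications by $f_\beta$ and $f_\gamma$ commute, as both are diagonal in the primed basis. So
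\[
f_\beta(e^\gamma - e^{\gamma^c}) = f_\gamma(f_\beta h) = 0, \qquad \text{while} \qquad f_\beta(e^\gamma + e^{\gamma^c}) = f_{\beta+\gamma}.
\]
Thus $f_\beta e^\gamma = f_\beta e^{\gamma^c} = \frac12 f_{\beta+\gamma}$. Comparing coefficients, every $b$ parameter equals $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:recover}$]
By \eqref{parts}, the partner of an axis is the only other element of $X$ in $A_1 \oplus A_{\lambda - \frac12}$, so the first part follows from Proposition \ref{onepair}. The other two parts follow from Proposition \ref{twobases} and Lemma \ref{triality}.
\end{proof}

\begin{remark}\label{rem:error}
The algebra $R_k$ satisfies the Axis Hypothesis, since $\lambda = \frac12$ and every $\xi_\beta$ is zero. It is therefore a counterexample to uniqueness in \cite[Theorem 1]{CM20}. The discrepancy arises in the proof of \cite[Lemma 3.6]{CM20}, where the coefficient $\theta^+_\beta \theta^-_\beta = -1$ is taken to be $1$.

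Small cases of the symmetry in Lemma \ref{triality} are well known. The algebra $R_2$, which belongs to the graded case (2), is the Jordan algebra of symmetric $4 \times 4$ matrices. For $S = C^*$, the axes are the projections onto the root lines of $D_4$ (compare \cite{DR}), and the symmetry is triality. The algebra $R_3$ is the weight two space of the Hamming code vertex operator algebra \cite{CMR}, whose three Virasoro frames are studied in \cite{Miy, MM}.
\end{remark}

\section{Automorphisms}\label{sec:auts}

For $v \in \F_2^n$, define a linear map $\sigma_v$ on $A$ by
\[
t_i \mapsto t_i, \qquad e^\beta \mapsto (-1)^{(v,\beta)} e^\beta.
\]
Since $C^*$ spans $C$, the map $v \mapsto \sigma_v$ is a group homomorphism with kernel $C^\perp$. For $a \neq 1$, the $\sigma_v$ are the products of the Miyamoto involutions of the $t_i$, which appear in \cite{CMR}.

\subsection{The diagonal cases}

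We treat cases (1b), (2) and (3) together. For $\alpha \in S$, put $v_\alpha = \alpha^c$ in case (1b) and $v_\alpha = \alpha$ in case (2). In case (3), the composite $C \to D \to D/D_+ \cong \F_2$ is linear, so we may choose $v_\alpha \in \F_2^n$ such that it equals $\beta \mapsto (v_\alpha, \beta)$.

\begin{proposition}\label{diagonal}
Both $e_{\alpha,+}$ and $e_{\alpha,-}$ have Miyamoto involution $\sigma_{v_\alpha}$. Hence $G \cong V/(V \cap C^\perp)$, where $V = \la v_\alpha : \alpha \in S \ra$.
\end{proposition}
\begin{proof}
By \eqref{parts} and Theorem \ref{gradings}, each $t_i$ is even and each $e^\beta$ is even or odd. In the three cases respectively, $e^\beta$ is odd if and only if $\beta \neq \alpha, \alpha^c$, or $|\alpha \cap \beta| = 1$, or $\proj_\alpha(\beta) \notin D_+$. In each case, this says that $(v_\alpha, \beta) = 1$.
\end{proof}

In case (3), $\dim V \leq |S|$, which gives the required bound. In case (1b), $S$ consists of the three words of weight one, so $V$ is the even weight code of length $3$. As $C^\perp = 0$, we get $G \cong 2^2$. In case (2), $V = C$. The dual of the even weight code $C_i$ is spanned by the all ones word of length $m$, which lies in $C_i$ exactly when $m$ is even. So
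\begin{equation}\label{radical}
G \cong C/(C \cap C^\perp) \cong \bigoplus_{i=1}^r C_i/(C_i \cap C_i^\perp) \cong (2^d)^r.
\end{equation}

\subsection{$C = \F_2^2$ and $a = -1$}

Here $S = \{\alpha, \alpha^c\}$ and $A = \la t_\alpha, e^\alpha \ra \oplus \la t_{\alpha^c}, e^{\alpha^c} \ra$. The first summand is spanned by the three distinct idempotents $x = e_{\alpha,+}$, $y = e_{\alpha,-}$ and $z = t_\alpha$. Since $\lambda = -\frac12$, we have $2\mu_\alpha^2 c_\alpha = -\frac32$ and so
\[
y + z = -x, \qquad y - z = \mu_\alpha(2\mu_\alpha c_\alpha t_\alpha - e^\alpha).
\]
Thus $\tau_x$ fixes $y+z$ and negates $y-z$, that is, it interchanges $y$ and $z$. It fixes the second summand, which is $A_0$. Likewise $\tau_y$ interchanges $x$ and $z$ and fixes the second summand. So $\la \tau_x, \tau_y \ra \cong S_3$ acts on the first summand only. The same holds for $\alpha^c$, and $G \cong S_3 \times S_3$. Theorem \ref{thm:Z2} is now proved.

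\subsection{The $\Z_2 \times \Z_2$-graded case}

The coordinates fall into $r$ blocks of size $m$. The group $K = (S_m)^r$ permuting each block preserves $C$, so each $\rho \in K$ induces a permutation $\pi_\rho$ of the special basis.

\begin{lemma}\label{axialsubgroup}
If $\alpha \in S$ has support $\{i,j\}$, then the axial subgroup of $e_{\alpha,\pm}$ is $\la \sigma_\alpha, \pi_{(i\,j)} \ra$.
\end{lemma}
\begin{proof}
For $(\alpha,\beta) = 1$ we have $\xi_\beta = 0$, so the roots $\theta_\beta^\pm$ are $\pm 1$. The three components of non-trivial degree are therefore
\[
\la t_i - t_j \ra, \qquad \la e^\beta + e^{\alpha+\beta} : (\alpha,\beta) = 1 \ra, \qquad \la e^\beta - e^{\alpha+\beta} : (\alpha,\beta) = 1 \ra.
\]
The transposition $(i\,j)$ sends $\beta$ to $\beta + (\alpha,\beta)\alpha$. So $\pi_{(i\,j)}$ acts on these components by the signs $(-,+,-)$, while $\sigma_\alpha$ acts by $(+,-,-)$. Both maps fix the remaining component, which is spanned by $t_i + t_j$, the other $t_l$, and the $e^\beta$ with $(\alpha,\beta) = 0$. Hence they realise two distinct non-trivial characters of $\Z_2 \times \Z_2$.
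\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:Z2Z2}$]
View the supports of the words in $S$ as the edges of a graph on the coordinates. Every edge lies in a block, and each block is connected because $S$ spans $C$. So the corresponding transpositions generate $K$, and by Lemma \ref{axialsubgroup}, $G$ is generated by $\sigma(C)$ and $\pi(K)$. We have $\pi_\rho \sigma_v \pi_\rho^{-1} = \sigma_{\rho(v)}$. Moreover, $\sigma(C)$ fixes the $t_i$, while $K$ permutes them faithfully. Hence $G \cong (C/(C \cap C^\perp)) : K$. The $i$th factor of $K$ acts only on the $i$th summand in \eqref{radical}, so $G \cong (2^d : S_m)^r$.
\end{proof}

\end{document}
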